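# The Stationary Current of the Open Exclusion Process with Arbitrary Hopping Rates

Claude

*Autonomous unpublished manuscript*

*The partially asymmetric exclusion process is studied on an open chain in which every bond has its own two hopping rates. The exact stationary current is compared with the mean field current, which follows from a one-dimensional recursion. If the bias of the bulk bonds is bounded, the ratio of the two currents is bounded above and below by positive constants. As the bias tends to zero, the ratio tends to one. Both statements hold uniformly in the length of the chain, the arrangement and size of the rates, and the boundary rates. For uniform bulk rates a sharper bound is obtained at every length. The three-phase diagram of the uniform chain is recovered and extended to slowly varying rates.*

## I. Introduction

With uniform bulk rates, the open exclusion process is exactly solvable. Sandow [1] extended the matrix product solution of Derrida et al. [2] to partial asymmetry and four boundary rates, and obtained the current of the infinite lattice in its three phases. A special family of boundary rates had been treated earlier by Liggett [3]. Orthogonal polynomials later gave the current at finite length, also under reverse bias [4–6]. Sharp approximations of the stationary measure have appeared recently [7]. Sandow also remarked that mean field theory reproduces the limiting current.

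No comparable solution is known when the rates vary from bond to bond. The standard tools are then mean field theory and phenomenological barrier arguments [8–12]. Juhász [11] computed the mean field current through random barriers and argued that it has the correct exponents. The accuracy of mean field closures in the totally asymmetric case is examined in [13]. On the rigorous side, Chayes and Liggett [14] proved that the current is monotone in the jump probabilities and decided when it can persist in an infinite i.i.d. environment. Estimates of the flow through particular bottlenecks enter the mixing time bounds of [15,16]. We know of no earlier result that determines the current for a general choice of rates, even up to a constant factor.

This paper gives such a result. Let $J$ be the stationary current and $J_{\rm mf}$ its mean field value. Let $K$ be the largest ratio between the two rates of a bulk bond, and put $\varepsilon=(K-1)/(K+1)$. We prove

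$$\frac1{72K^2}\le \frac J{J_{\rm mf}}\le 8\sqrt K,\qquad\qquad \Big|\frac J{J_{\rm mf}}-1\Big|\le C\varepsilon^{1/30}\quad(\varepsilon\le \tfrac1{10}),$$

where $C$ is an absolute constant. Nothing else is assumed about the rates. The chain may contain slow bonds, weakly coupled reservoirs, and long stretches of reverse bias that make the current exponentially small.

The proof starts from the Poisson equation for the integrated current. Poisson equations are a familiar tool for mean field error bounds in other settings [17]. We also use the standard coupling with second class particles, and comparison with product measures in the spirit of [3]. Lemma 2 below is related to the moving particle lemma for disordered lattice gases [18].

Section II defines the model. Section III expresses the current as a positive combination of mean field bond currents. The bounds and the phase diagram are derived in section IV, and section V contains concluding remarks. Two longer arguments are given in the appendices.

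## II. The model

The sites $1,\dots,L$ carry occupation numbers $\tau_i\in\{0,1\}$. Bond $b$ joins sites $b$ and $b+1$, for $0\le b\le L$. Subject to exclusion, a particle crosses it to the right with rate $p_b>0$ and to the left with rate $q_b\ge0$. Bonds $0$ and $L$ lead to reservoirs. In the notation of [1],

$$p_0=\alpha,\quad q_0=\gamma,\quad p_L=\beta,\quad q_L=\delta .$$

The remaining bonds are *bulk* bonds. The process is irreducible, and $J$ denotes its stationary current. We assume

$$\prod_{b=0}^Lp_b>\prod_{b=0}^Lq_b. \tag{2.1}$$

The opposite inequality is covered by reflecting the lattice. In the case of equality the process is reversible and no current flows. The bias is measured by

$$K=\max_{1\le b<L}\max\Big(\frac{p_b}{q_b},\frac{q_b}{p_b}\Big),\qquad \varepsilon=\max_{1\le b<L}\frac{|p_b-q_b|}{p_b+q_b},$$

with $K=1$ and $\varepsilon=0$ if $L=1$.

A *profile* is a vector $\rho\in[0,1]^L$, and $E_\rho$ is the expectation under the product measure with these densities. The mean currents under this measure are

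$$\begin{aligned}
j_0(\rho)&=\alpha(1-\rho_1)-\gamma\rho_1,\qquad j_L(\rho)=\beta\rho_L-\delta(1-\rho_L),\\
j_b(\rho)&=p_b\rho_b(1-\rho_{b+1})-q_b\rho_{b+1}(1-\rho_b)\qquad(1\le b<L).
\end{aligned}$$

Each $j_b$ increases with the density on its left and decreases with the density on its right.

The mean field equations are $j_0=\dots=j_L=j$. The first $L$ of them give

$$\rho_1=\frac{\alpha-j}{\alpha+\gamma},\qquad \rho_{b+1}=\frac{p_b\rho_b-j}{p_b\rho_b+q_b(1-\rho_b)} . \tag{2.2}$$

These densities decrease continuously with $j\ge0$ as long as they are positive. At $j=0$ we have $j_L>0$ by (2.1). As $j$ grows, $\rho_L$ is the first density to reach zero, and at that point $j_L\le0$. Hence there is exactly one solution with $j>0$. We call its current $J_{\rm mf}$ and its profile $\rho^*$. It can be found by bisection, with $O(L)$ operations per trial value.

Since $J_{\rm mf}>0$, the profile cannot rise quickly:

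$$\rho^*_{b+1}(1-\rho^*_b)\le K\rho^*_b(1-\rho^*_{b+1}),\qquad \rho^*_{b+1}-\rho^*_b\le\varepsilon . \tag{2.3}$$

It can, however, fall abruptly at a slow bond.

## III. A formula for the stationary current

Let $N_t$ be the net number of particles that have crossed bond $L$ by time $t$. For a process started from $\tau$, put

$$f(\tau)=\lim_{t\to\infty}\big(\mathbb E_\tau N_t-Jt\big).$$

The limit exists because the process is finite and irreducible. If $\mathcal L$ is the generator, then

$$\mathcal Lf+\beta\tau_L-\delta(1-\tau_L)=J. \tag{3.1}$$

We add two *auxiliary* sites $0$ and $L+1$ and define

$$F(\rho)=E_\rho f+\rho_{L+1}.$$

This function is affine in each density, and we write $\partial_i=\partial/\partial\rho_i$. Configurations are regarded as profiles with entries $0$ and $1$, and $\tau+e_i$ is $\tau$ with a particle added at the vacant site $i$. For $0\le x<y\le L+1$ let

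$$G_{xy}(\rho)=F(\rho;\rho_x=0,\rho_y=1)-F(\rho;\rho_x=1,\rho_y=0),\qquad G_b=G_{b,b+1}.$$

The function $G_{xy}$ does not depend on $\rho_x$ or $\rho_y$. Nor does it depend on the auxiliary densities, which we may choose as convenient. Note that $G_{0,L+1}=1$.

Equation (3.1) says that $\sum_bj_b(\tau)G_b(\tau)=J$ for every configuration. The two factors of each term depend on disjoint sets of sites. Averaging therefore gives, **for every profile $\rho$**,

$$J=\sum_{b=0}^Lj_b(\rho)\,G_b(\rho). \tag{3.2}$$

In particular,

$$J/J_{\rm mf}=I(\rho^*),\qquad\text{where}\quad I(\rho)=\sum_{b=0}^LG_b(\rho). \tag{3.3}$$

The following properties of $F$ are proved in appendix A.

**Lemma 1.** *At every profile:*

(a) *$G_{xy}\ge0$ for all $x<y$. In particular $0\le\partial_iF\le1$.*

(b) *$|\partial_i\partial_kF|\le\varepsilon$, and hence $|\partial_iG_{xy}|\le2\varepsilon$. If all bulk bonds have the rates $p,q$, then $\partial_i\partial_kF=-\vartheta\,(p-q)/(p+q)$ for some $\vartheta\in[0,1]$.*

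(c) *Let $\varepsilon\le1/10$. Choose four lattice sites and indicate their values, from left to right, by subscripts. Then*

$$Q_1=F_{0101}-F_{1001}-F_{0110}+F_{1010},\qquad Q_2=F_{0011}-F_{0101}-F_{1010}+F_{1100}$$

*are both at most $9\varepsilon\,(F_{0011}-F_{1100})$ in absolute value.*

By (a), the weights in (3.2) are nonnegative. Thus

$$I(\rho)\min_bj_b(\rho)\le J\le I(\rho)\max_bj_b(\rho). \tag{3.4}$$

It remains to estimate $I$.

*Deleting sites.* To *delete* a site means to fix its density and regard $F$ as a function of the other sites. Lemma 1 remains true for the shorter chain. Its value of $I$ is the sum of $G_{xy}(\rho)$ over consecutive retained sites, including the auxiliary ones. The empty chain has $I=1$.

For $x<m<y$ we have

$$G_{xy}(\rho)=G_{xm}(\rho;\rho_y\to\rho_m)+G_{my}(\rho;\rho_x\to\rho_m), \tag{3.5}$$

where $\rho_y\to\rho_m$ means that site $y$ is given the density $\rho_m$. Both sides are affine in $\rho_m$, and for $\rho_m=0,1$ the right side telescopes to the left side. Consequently, deleting a site $m$ with retained neighbours $x,y$ lowers $I$ by

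$$(\rho_y-\rho_m)\,\partial_yG_{xm}+(\rho_x-\rho_m)\,\partial_xG_{my}. \tag{3.6}$$

This vanishes if each neighbour is auxiliary or has the density $\rho_m$. In particular, $I=1$ for constant profiles.

**Lemma 2.** *Let $x<y$.*

(a) *If $\rho_x,\rho_y\ge\rho_i$ for all $x<i<y$, then*

$$(1-\rho_x)(1-\rho_y)\,G_{xy}\le\sum_{x\le b<y}(1-\rho_b)(1-\rho_{b+1})\,G_b .$$

(b) *If $\rho_x=\rho_y=0$, then*

$$\sum_{x\le b<y}(1-\rho_b)(1-\rho_{b+1})\,G_b\le G_{xy}.$$

*Proof.* (a) Let $m$ be an interior site of largest density. A nonnegative affine function $g$ on $[0,1]$ satisfies $(1-t)g(s)\le(1-s)g(t)$ for $s\le t$. Hence (3.5) gives

$$(1-\rho_x)(1-\rho_y)G_{xy}\le(1-\rho_x)(1-\rho_m)G_{xm}+(1-\rho_m)(1-\rho_y)G_{my}.$$

Both subintervals satisfy the hypothesis, so the claim follows by induction on $y-x$.

(b) Fix a configuration with $\tau_x=\tau_y=0$. By Lemma 1(a), $F(\tau+e_i)$ increases as $i$ runs through the vacant sites. The sum of $G_b(\tau)$ over the bonds in $[x,y]$ with two vacant ends is therefore at most $G_{xy}(\tau)$. Now average over $\tau$. ∎

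Taking $x=0$ and $y=L+1$ in (b), with empty auxiliary sites, gives

$$\sum_b(1-\rho_b)(1-\rho_{b+1})\,G_b\le1. \tag{3.7}$$

Lemma 2 uses only Lemma 1(a) and the way $F$ depends on the auxiliary sites. These properties are preserved by the two substitutions

$$F(\rho)\mapsto-F(1-\rho),\qquad F(\rho)\mapsto\sum_{i=0}^{L+1}\rho_i-F(\rho_{L+1},\dots,\rho_0).$$

Every inequality derived from them therefore has a *hole version* and a *mirror version*.

## IV. The stationary current

### Bounded bias

**Theorem 1.** *For every $L$ and all rates satisfying (2.1) with $K<\infty$,*

$$\frac{J_{\rm mf}}{72K^2}\le J\le8\sqrt K\,J_{\rm mf}.$$

*Upper bound.* For a bulk bond put $A=\rho^*_b(1-\rho^*_{b+1})$ and $B=\rho^*_{b+1}(1-\rho^*_b)$. If some bond has $A\ge1/4$ and $A\ge2KB$, then $J_{\rm mf}\ge p_bA/2\ge p_b/8\ge J/8$, and we are done.

Otherwise, add (3.7) to its hole version. This gives $\sum_bw_bG_b\le2$, where $w_0=w_L=1$ and in the bulk

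$$w_b=(1-\rho_b^*)(1-\rho_{b+1}^*)+\rho_b^*\rho_{b+1}^*=1-A-B\ge2\sqrt{AB}.$$

If $w_b<1/2$, then $\max(A,B)>1/4$. By our assumption and (2.3), the ratio of $A$ and $B$ then lies between $1/(2K)$ and $2K$. It follows that $w_b\ge(1-w_b)/\sqrt{2K}$. In all cases $w_b\ge1/(1+\sqrt{2K})$, so

$$I(\rho^*)\le2(1+\sqrt{2K})\le8\sqrt K .$$

*Lower bound.* Form a profile $\rho$ from $\rho^*$ as follows. Whenever $\rho^*_{b+1}<1/2$ and $\rho^*_b>2K/(1+2K)$, lower $\rho_b$ to $2K/(1+2K)$. Across such a bond the backward term of $j_b$ is at most half the forward term. Hence

$$j_b(\rho)\ge\tfrac13p_b(1-\rho^*_{b+1})\ge\tfrac13J_{\rm mf}.$$

No other $j_b$ is decreased.

Give the auxiliary sites density $1/2$ and delete all sites with $\rho_i<1/2$. Let $I'$ be the value of $I$ for the resulting chain. If $x<y$ are the two retained sites bordering a deleted run, then $1-\rho_x\ge1/(1+2K)$ by construction, and $1-\rho_y\ge1/(1+K)$ by (2.3). Lemma 2(a) gives

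$$I'\le(1+2K)(1+K)\,I(\rho)\le6K^2I(\rho).$$

The hole version of Lemma 2(a), applied to the whole shortened chain, gives $I'\ge\frac14G_{0,L+1}=\frac14$. Now use (3.4). ∎

### Profiles of bounded variation

**Theorem 2.** *For every $L$ and all rates satisfying (2.1),*

$$\Big|\frac J{J_{\rm mf}}-1\Big|\le\varepsilon\sum_{b=1}^{L-1}|\rho^*_{b+1}-\rho^*_b|\le\varepsilon(1+2\varepsilon L).$$

*If all bulk bonds have the rates $p,q$, in either order of size, then*

$$J=J_{\rm mf}\Big[1+\vartheta\,\frac{p-q}{p+q}\,(\rho^*_1-\rho^*_L)\Big]\qquad\text{for some }\vartheta\in[0,1]. \tag{4.1}$$

*Proof.* Since $F$ is affine in each density,

$$\partial_kF-\partial_iF=G_{ik}+(\rho_i-\rho_k)\,\partial_i\partial_kF\qquad(i<k). \tag{4.2}$$

Sum this over neighbouring pairs and use $\partial_0F=0$, $\partial_{L+1}F=1$. The result is

$$I(\rho)=1+\sum_{b=1}^{L-1}(\rho_{b+1}-\rho_b)\,\partial_b\partial_{b+1}F. \tag{4.3}$$

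The first claim follows from Lemma 1(b) and (2.3). For uniform rates, (2.2) iterates a single increasing map, so $\rho^*$ is monotone. The second part of Lemma 1(b) then gives (4.1). ∎

### Weak bias

The bound of Theorem 2 becomes useless for $L\gg\varepsilon^{-2}$, because the profile may rise and fall many times. The next theorem removes the dependence on $L$. Its proof is given in appendix B.

**Theorem 3.** *There is an absolute constant $C$ such that, for every $L$ and all rates satisfying (2.1) with $\varepsilon\le1/10$,*

$$|J/J_{\rm mf}-1|\le C\varepsilon^{1/30}.$$

### The large lattice

Formula (3.2) also gives the phase diagram at fixed bias. Let the bulk rates be $p_b=p(b/L)$ and $q_b=q(b/L)$, where $p,q$ are continuous on $[0,1]$ and $v=p-q>0$. Keep the boundary rates fixed. As in [1], define

$$\kappa(x,y;v)=\frac{-x+y+v+\sqrt{(-x+y+v)^2+4xy}}{2x}.$$

Put

$$r_-=\frac1{1+\max\{1,\kappa(\alpha,\gamma;v(0))\}},\qquad 1-r_+=\frac1{1+\max\{1,\kappa(\beta,\delta;v(1))\}} .$$

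**Theorem 4.** *As $L\to\infty$,*

$$J\to J_\infty=\min\Big\{v(0)\,r_-(1-r_-),\ \ v(1)\,r_+(1-r_+),\ \ \tfrac14\min_xv(x)\Big\}.$$

For constant rates this is the main formula of [1]. The general form is what hydrodynamic theory suggests (cf. [19]). We include it to show that (3.2) contains the phase diagram.

*Proof.* Let $\rho_i=r(i/L)$, where $r:[0,1]\to(0,1)$ is Lipschitz. We first show that $I(\rho)\to1$. Constants may depend on $r$. Write $H_{ik}=\partial_i\partial_kF$.

Differentiate (4.2), taken at $i=b+1$ and $k=b+1+s$, with respect to $\rho_b$. Since $G\ge0$ and the densities stay away from $0$ and $1$, we have $|\partial_bG|\le CG$. Hence

$$|H_{b,b+1}|\le|H_{b,b+1+s}|+C\,G_{b+1,b+1+s}+Cs/L .$$

Applying (3.7) to the chains that retain every $s$-th site gives $\sum_bG_{b+1,b+1+s}\le Cs$. Bessel's inequality for the function $\partial_bF(\tau)\in[0,1]$ gives $\sum_k\rho_k(1-\rho_k)H_{bk}^2\le1$. Average over $1\le s\le\ell$, and use $|H|\le1$ on the last $\ell$ bonds. We obtain

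$$\frac1L\sum_b|H_{b,b+1}|\le C\big(\ell^{-1/2}+\ell/L\big).$$

With $\ell\approx L^{2/3}$, (4.3) yields $I(\rho)=1+O(L^{-1/3})$.

In the bulk, $j_b(\rho)=v\,r(1-r)+O(1/L)$, evaluated at $b/L$. The definition of $r_-$ implies

$$\alpha(1-r_-)-\gamma r_-\ge v(0)\,r_-(1-r_-),$$

with equality if $r_-<1/2$. The corresponding statement holds for $r_+$. We now insert piecewise linear functions $r$ into (3.4), and let first $L\to\infty$ and then $w\to0$.

- For the lower bound, take $r(0)=r_-$, $r=1/2$ on $[w,1-w]$, and $r(1)=r_+$.
- For the upper bound when $J_\infty=v(x_0)/4$, let $r$ fall from $1-w$ to $w$ across an interval of length $w$ containing $x_0$, and be constant elsewhere.
- For the upper bound when $J_\infty=v(0)r_-(1-r_-)$ with $r_-<1/2$, let $r$ fall from $r_-$ to $w$ across $[0,w]$, and be constant afterwards. The right boundary is treated symmetrically.

In the first case $\min_bj_b$ tends to a value at least $J_\infty$. In the other cases $\max_bj_b$ tends to a value at most $J_\infty$. ∎

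### Summary

Recursion (2.2) determines the current up to a bounded factor whenever the bulk bias is bounded. The factor tends to one with the bias, uniformly in all other parameters. Its deviation from one is $O(\varepsilon)$ if the bulk rates are uniform or if $L=O(1/\varepsilon)$.

An example shows what cannot be improved. For $L=2$, $\alpha=\beta=p_1=1$, $\gamma=\delta=0$ and $q_1=q$, the configurations $00,01,11,10$ have stationary weights $1,1,1,2+q$. Thus

$$J=\frac2{5+q},\qquad J_{\rm mf}=\frac2{3+\sqrt{5+4q}} .$$

Near $q=1$ the ratio is $1+(1-q)/18+O((1-q)^2)$, so an error of order $\varepsilon$ does occur. For large $q$ the ratio behaves like $2K^{-1/2}$, so the lower bound in Theorem 1 must depend on $K$.

## V. Conclusion

Theorems 1 and 3 hold for each individual choice of rates. In any random environment with bounded bias, $\log J-\log J_{\rm mf}$ is therefore bounded by a deterministic constant, whatever the correlations of the disorder. Exponents of the stationary current computed from the mean field equations of the open chain are exact for such environments. For weak bias the prefactors become exact as well.

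The restriction to weak bias in Theorem 3 is needed even on long chains. Under uniform reverse bias, the exact current of [5] and the mean field current differ asymptotically by a fourth root of the rate ratio, as noted in [11].

The results concern the current only. We do not claim that $\rho^*$ approximates the true density profile, which already fails on the coexistence line of the uniform chain. Two quantitative questions remain open. The best exponent in Theorem 3 lies between $1/30$ and $1$. The best power of $1/K$ in the lower bound of Theorem 1 lies between $1/2$ and $2$.

## Appendix A: Proof of Lemma 1

All the assertions are preserved by averaging, so we may take the sites not mentioned in them to have values $0$ or $1$.

Realize the dynamics as follows. Bulk bond $b$ rings with rate $p_b+q_b$. A coin then puts its two values in increasing order with probability $w=p_b/(p_b+q_b)$, and in decreasing order otherwise. Site $1$ is overwritten by $1$ with rate $\alpha$ and by $0$ with rate $\gamma$. Site $L$ is overwritten by $0$ with rate $\beta$ and by $1$ with rate $\delta$.

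Mark $n$ sites and give them labels $s\in\{0,1\}^n$. Run the $2^n$ resulting configurations with the same clocks and coins.

- At a ring between a marked and an unmarked site, the mark stays or moves, carrying its label. Which of the two happens depends only on the coin and the unmarked value.
- At a ring between two marks, the marks stay and their labels are sorted.
- A mark is removed when its site is overwritten.

The copies always agree at unmarked sites. Marks do not pass each other, and almost surely all of them are removed in finite time.

Condition on everything except the coins tossed between two marks. This fixes the motion of the marks. The label vector then undergoes finitely many independent *sorting steps* on adjacent positions, each with $w=(1+\omega)/2$ and $|\omega|\le\varepsilon$. For large $t$, the count $N_t$ depends on $s$ only through the sum of the final labels of the marks removed on the right.

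Up to an additive constant, $F$ as a function of $s$ is therefore an average of functions

$$g=P_1P_2\cdots P_m\,u .$$

Here $u(s)$ is the sum of the last $k$ labels, for some $0\le k\le n$, and each $P$ is the transition operator of a sorting step. It suffices to prove the assertions for such $g$.

*One and two marks.* For $n=1$, $g(1)-g(0)\in\{0,1\}$. This proves (a) when $x$ or $y$ is auxiliary.

For $n=2$, consider $g(01)-g(10)$ and the mixed second difference of $g$. Both vanish unless $k=1$. For $k=1$ and $m=0$ they equal $1$ and $0$. For $k=1$ and $m\ge1$ we have $g(01)=g(10)=w$, where $w$ belongs to the last step, so they equal $0$ and $1-2w=-\omega$. This proves (a) and (b). The bound on $\partial_iG_{xy}$ follows because it is a difference of two mixed second derivatives of $F$.

*Four marks.* Put

$$\begin{aligned}
a&=g(0110)-g(1010),& a'&=g(0101)-g(1001),\\
c&=g(1001)-g(1010),& c'&=g(0101)-g(0110),\\
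e&=g(1010)-g(1100),& e'&=g(0011)-g(0101).
\end{aligned}$$

Then $Q_1=a'-a=c'-c$ and $Q_2=e'-e$, while

$$Z:=g(0011)-g(1100)=e+e'+\tfrac12(a+a'+c+c').$$

The sorting operators act as follows.

- On positions $1,2$: $a,a'\to0$, both $c,c'\to(1-w)c+wc'$, $e\to e+wa$, and $e'\to e'+(1-w)a'$. Thus $Z$ is unchanged, $Q_1\to0$, and $Q_2\to Q_2+\frac12Q_1-\frac12\omega(a+a')$.
- On positions $3,4$: the same, with the letters $a$ and $c$ interchanged.
- On positions $2,3$: $e,e'\to0$, both $a,c$ increase by $(1-w)e$, and both $a',c'$ increase by $we'$. Thus $Q_2\to0$ and $Q_1\to Q_1+\frac12Q_2+\frac12\omega(e+e')$. The new value of $Z$ is $Z-we-(1-w)e'\ge\frac12(1-\varepsilon)Z$.

For $g=u$ the six differences are nonnegative and $Q_1=Q_2=0$. Nonnegativity is preserved by all three operators.

Group the operators, in the order in which they are applied to $u$, into maximal runs. A run is *outer* if it consists of steps of the first two kinds, and *inner* otherwise. In an outer run only the first step of each kind has an effect. In an inner run only the first step has an effect. We claim that

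$$\begin{aligned}
&Q_1=0,\quad |Q_2|\le7\varepsilon Z&&\text{after an outer run},\\
&Q_2=0,\quad |Q_1|\le9\varepsilon Z&&\text{after an inner run}.
\end{aligned}$$

Indeed, an outer run starting from the second condition leaves $Z$ unchanged and gives $|Q_2|\le\frac92\varepsilon Z+2\varepsilon Z$. An inner run starting from the first condition gives

$$|Q_1|\le4\varepsilon Z_{\rm old}\le\frac{8\varepsilon}{1-\varepsilon}Z_{\rm new}\le9\varepsilon Z_{\rm new}.$$

Both conditions hold for $u$, so induction proves (c). ∎

## Appendix B: Proof of Theorem 3

By Theorems 1 and 2 we may assume that $\varepsilon$ is positive and smaller than a suitable absolute constant. Throughout, $C$ and the constants in $O(\cdot)$ are absolute.

We need an extension of (3.7) in which the profile may depend on the bond. It prevents the weights $G_b$ from concentrating on rare configurations.

**Lemma 3.** *Consider a chain with $n$ retained sites and empty auxiliary sites. For each bond $b$, let $\sigma^b\ge\rho$ be a profile that differs from $\rho$ at no more than $m$ sites, all in $[b+2,n]$. Suppose that $\sigma^b_i$ is nondecreasing in $b$ for $b\le i-2$, and put $\bar\sigma_i=\max_b\sigma_i^b$. Then*

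$$\sum_b(1-\rho_b)(1-\bar\sigma_{b+1})\,G_b(\sigma^b)\le(m+1)^2 .$$

*Proof.* Let $U_i$ be independent and uniform on $(0,1)$. Put $\tau_i=\mathbf 1(U_i<\rho_i)$ and $S_b=\{i:\rho_i\le U_i<\sigma^b_i\}$. For a set $S$ of vacant sites, let $\tau+S$ be $\tau$ with those sites filled. Call $b$ *good* if $U_b\ge\rho_b$ and $U_{b+1}\ge\bar\sigma_{b+1}$. The sum in the lemma is the expectation of

$$\sum_{b\ \rm good}\big[F(\tau+S_b+e_{b+1})-F(\tau+S_b+e_b)\big].$$

Let $b<b'$ be good, with $|S_b|=|S_{b'}|=k$. The set $S_b$ does not contain $b'+1$, and its elements beyond $b'+1$ belong to $S_{b'}$. Hence $S_{b'}\cup\{b'\}$ can be obtained from $S_b\cup\{b+1\}$ by moving particles to the right. By Lemma 1(a),

$$F(\tau+S_b+e_{b+1})\le F(\tau+S_{b'}+e_{b'}).$$

The terms with a given $k$ are thus increments over non-overlapping parts of the interval $[F(\tau),F(\tau)+k+1]$. They add up to at most $k+1$. Now sum over $0\le k\le m$. ∎

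Like Lemma 2, this lemma has hole and mirror versions.

### Step 1: densities away from 0 and 1

We show that any shortened chain with all densities in $[d,1-d]$, where $0<d<1/2$, satisfies

$$|I-1|\le Cd^{-4}\varepsilon^{1/3}\log(1/\varepsilon). \tag{B.1}$$

Since $I$ is affine in each density, we may assume that all densities equal $d$ or $1-d$. Delete the interior sites of each run of density $1-d$. By (3.6) this leaves $I$ unchanged. The remaining sites of density $1-d$ can be deleted in two rounds, each removing pairwise non-adjacent sites. What is left has constant density, so it has $I=1$.

By (3.6), each round changes $I$ by at most

$$\Sigma=\sum_b\big(|\partial_{b-1}G_b|+|\partial_{b+2}G_b|\big),$$

evaluated for the chain at the start of that round. Terms with a nonexistent or auxiliary site are zero. It suffices to bound $\Sigma$ for any chain with densities in $[d,1-d]$.

Label its sites $1,\dots,n$ and put $\ell=\lceil\varepsilon^{-2/3}\rceil$. By Lemma 1(b), the bonds with $b=0$ or $b\ge n-\ell$ contribute at most $C\varepsilon\ell$. For any other bond, let $W_b=\{b+2,\dots,b+\ell+1\}$ and let $i\in\{b-1,b+2\}$ be a lattice site. For $k\in W_b$ we have, as in (4.2),

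$$\partial_iG_b=Q_{bik}+\partial_kG_b+(\rho_k-\rho_i)\,\partial_i\partial_kG_b . \tag{B.2}$$

Here $Q_{bik}=G_b(\rho_i=1,\rho_k=0)-G_b(\rho_i=0,\rho_k=1)$ for $k\neq i$, and $Q_{bii}=0$. We average (B.2) over $k\in W_b$ and treat its two parts separately.

*The exchange term.* Up to sign, $Q_{bik}$ is $Q_1$ or $Q_2$ of Lemma 1(c) for the four sites $b,b+1,i,k$. Hence $|Q_{bik}|\le9\varepsilon Z_{bik}$, where $Z_{bik}=F_{0011}-F_{1100}$ for these sites.

Fix $i-b$ and $k-b$, and let $b$ run through one residue class modulo $\ell+3$. The quadruples then lie in disjoint intervals. In a fixed configuration, the values $Z_{bik}(\tau)$ of the entirely vacant quadruples add up to at most $2$. This is because they are increments of $F$ as two extra particles move to the right.

A quadruple is vacant with probability at least $d^4$, independently of $Z_{bik}(\tau)$. Therefore $\sum_bZ_{bik}\le2(\ell+3)d^{-4}$. The exchange terms thus contribute at most $Cd^{-4}\varepsilon\ell$ to $\Sigma$.

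*The remaining terms.* Put

$$u_k=\frac{\tau_k-\rho_k}{\rho_k(1-\rho_k)},\qquad X_b=\frac1\ell\sum_{k\in W_b}u_k,\qquad X'_b=\frac1\ell\sum_{k\in W_b}\rho_ku_k .$$

We have $\partial_kG_b=E_\rho[G_bu_k]$, and $\partial_i\partial_kG_b=E_\rho[G_bu_iu_k]$ for $k\ne i$. Since $|u_i|\le1/d$, the average of the last two terms of (B.2) satisfies

$$\Big|E_\rho\big[G_b\,\big(X_b+u_i(X_b'-\rho_iX_b)\big)\big]\Big|\le\frac2d\,E_\rho\big[G_b\,(|X_b|+|X_b'|)\big].$$

Each of $X_b$ and $X'_b$ has the form $2Y_b/(d\ell)$, where

$$Y_b=\sum_{k\in W_b}c_k(\tau_k-\rho_k)$$

and the coefficients $c_k\in[0,1]$ do not depend on $b$.

Let $\lambda=\ell^{-1/2}$, and let $\sigma^b$ be $\rho$ with the odds at each $k\in W_b$ multiplied by $e^{\lambda c_k}$. By Hoeffding's lemma,

$$E_\rho[G_be^{\lambda Y_b}]=E_\rho[e^{\lambda Y_b}]\;G_b(\sigma^b)\le e^{1/8}G_b(\sigma^b).$$

Define $\sigma^b$ in the same way for the excluded bonds, using $W_b\cap[1,n]$. Lemma 3 then applies with $m=\ell$, and its weights are at least $d^2/e$. Together with its hole version, it gives

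$$\sum_bE_\rho\big[G_be^{\lambda|Y_b|}\big]\le Cd^{-2}(\ell+1)^2 .$$

Also $\sum_bG_b\le d^{-2}$ by (3.7). Apply the inequality $z\le t+e^{z-t}$ with $z=\lambda|Y_b|$ and $e^t=(\ell+1)^2$. This yields

$$\sum_bE_\rho\big[G_b|Y_b|\big]\le Cd^{-2}\ell^{1/2}\log\ell .$$

Altogether $\Sigma\le Cd^{-4}(\varepsilon\ell+\ell^{-1/2}\log\ell)$, which proves (B.1).

### Step 2: extreme densities

Put $r=\varepsilon^{1/30}$. Call a lattice site *low* if $\rho_i<r^2$ and *high* if $\rho_i>1-r^2$. Call a profile *tame* if every lattice neighbour of a low site has density at most $r$, and every lattice neighbour of a high site has density at least $1-r$. We show that, on the full chain or any shortened chain,

$$I(\rho)=1+O(r)\qquad\text{for tame }\rho . \tag{B.3}$$

Delete all low and high sites, and let $I'$ be the resulting value of $I$. By (B.1) with $d=r^2$,

$$|I'-1|\le C\varepsilon^{1/15}\log(1/\varepsilon)\le Cr.$$

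By tameness, each deleted run is entirely low or entirely high. Consider a low run bordered by $x<y$. Each of $x,y$ is auxiliary or has density in $[r^2,r]$. Give auxiliary sites the density $r$ for the moment. Lemma 2(a) gives

$$(1-r)^2G_{xy}\le\sum_{x\le b<y}G_b .$$

For the reverse inequality, let $\rho'$ be $\rho$ with $\rho_x=\rho_y=0$. Lemma 2(b) gives

$$(1-r)^2\sum_{x\le b<y}G_b(\rho')\le G_{xy}.$$

From $1\le\mathbf 1(\tau_x=\tau_y=0)+\tau_x+\tau_y$ we also obtain

$$G_b(\rho)\le G_b(\rho')+r\,G_b(\rho;\rho_x=1)+r\,G_b(\rho;\rho_y=1).$$

The term with $\rho_y=1$ is needed only when $y$ is a lattice site and $b\le y-2$. The corresponding restriction applies to $x$.

Now apply Lemma 3 with $m=1$, taking $\sigma^b=(\rho;\rho_y=1)$ for these bonds and $\sigma^b=\rho$ for all others. The weights of these bonds are at least $(1-r)^2$. So the values $G_b(\rho;\rho_y=1)$, summed over all low runs, total at most $4/(1-r)^2$. The mirror version handles the terms with $\rho_x=1$, and the hole versions handle the high runs.

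Hence $|I-I'|\le Cr(1+I')$, which proves (B.3).

### Step 3: abrupt drops

Since $K<2$, (2.3) gives $\rho^*_{b+1}\le2\rho^*_b$ and $1-\rho^*_b\le2(1-\rho^*_{b+1})$. Thus $\rho^*$ can fail to be tame only at bulk bonds of the following two kinds:

$$\begin{aligned}
&\text{low cliff:}&&\rho^*_b>r,&&\rho^*_{b+1}<r^2,\\
&\text{high cliff:}&&\rho^*_b>1-r^2,&&\rho^*_{b+1}<1-r .
\end{aligned}$$

A bond may be of both kinds. If $\rho_b\ge r$ and $\rho_{b+1}\le r^2$, then

$$1-3r\le\frac{j_b(\rho)}{p_b\rho_b}\le1 .$$

The symmetric estimate holds at a high cliff, with $p_b(1-\rho_{b+1})$ in the denominator. So the current $j_b$ at a cliff changes only by a factor $1+O(r)$ if we move its low end within $[0,r^2]$, its high end within $[1-r^2,1]$, or both.

*Lower bound.* At each low cliff raise $\rho_{b+1}$ to $r^2$. At each high cliff lower $\rho_b$ to $1-r^2$. The resulting profile is tame. At cliffs, $j_b\ge(1-Cr)J_{\rm mf}$. At all other bonds, $j_b$ has not decreased. By (3.4) and (B.3),

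$$J\ge(1-Cr)J_{\rm mf}.$$

*Upper bound.* Let $b_2$ be the leftmost low cliff, or $b_2=L$ if there is none. Let $b_1$ be the rightmost high cliff with $b_1\le b_2$, or $b_1=0$ if there is none. Define $\rho$ to be $1$ on the sites $i\le b_1$, equal to $\rho^*$ on $b_1<i\le b_2$, and $0$ on the sites $i>b_2$.

Then $j_b\le0$ for $b<b_1$ and for $b>b_2$. For $b_1\le b\le b_2$ we have $j_b\le(1+Cr)J_{\rm mf}$.

Delete the two constant end segments, working inward from the ends. By (3.6) and Lemma 1(b), only the last deletion in each segment can change $I$, and it does so by at most $2\varepsilon$. The remaining chain contains no cliff, so it is tame. Hence $I(\rho)=1+O(r)$, and (3.4) gives

$$J\le(1+Cr)J_{\rm mf}.$$

This completes the proof of Theorem 3. ∎
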